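# An elementary construction of a measure preserving homeomorphism with approximate Jacobian −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein and Hajłasz constructed a homeomorphism of the cube that fixes the boundary, is a uniform limit of measure preserving diffeomorphisms, and has a reflection as its approximate derivative almost everywhere. We give a short, self-contained proof of their theorem. It uses one explicit map, a composition of eight shears, and one iteration. The construction also gives an example that is bi-Hölder with every exponent less than 1.

## 1. Introduction

Let $n\ge 2$, let $Q=[0,1]^n$, and let $R=\operatorname{diag}(1,\dots,1,-1)$. We write $|E|$ for Lebesgue measure and $\|\cdot\|$ for the supremum norm. The *uniform metric* on homeomorphisms is
$$d(f,g)=\|f-g\|+\|f^{-1}-g^{-1}\|.$$
A map $f$ has *approximate derivative* $\operatorname{ap}Df(p)=L$ if $p$ is a density point of a measurable set $E$ such that
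$$f(q)=f(p)+L(q-p)+o(|q-p|)\quad\text{as } E\ni q\to p.$$

**Theorem 1** (Goldstein–Hajłasz [5, Theorem 1.4]). *There is an almost everywhere approximately differentiable homeomorphism $\Phi$ of $Q$ onto itself such that*

* (a) *$\Phi|_{\partial Q}=\mathrm{id}$;*
* (b) *$\Phi$ is measure preserving;*
* (c) *$\Phi$ is a limit, in the metric $d$, of measure preserving $C^\infty$-diffeomorphisms of $Q$ that are the identity on $\partial Q$;*
* (d) *$\operatorname{ap}D\Phi=R$ almost everywhere in $Q$.*

### Previous work

The proof in [5] first builds a homeomorphism that is a reflection on a Cantor set of positive measure and a nonlinear diffeomorphism elsewhere. A second iteration linearizes this diffeomorphism on small balls, moves families of cubes from balls into ellipsoids, and inserts copies of the first map. Volumes are corrected throughout with the Dacorogna–Moser theorem on prescribed Jacobians [3]. A third induction gives (c).

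Two later papers prove related results.

* Goldstein and Hajłasz [6] obtain bi-Hölder examples, and examples with finer moduli of continuity. They drop (b) and (c) and weaken (d) to negativity of the Jacobian.
* Goldstein, Grochulska and Hajłasz [4, Theorem 1.4] realize every measurable $T\colon Q\to GL(n)$ with $\int_Q|\det T|=1$ as the approximate derivative of a homeomorphism fixing $\partial Q$. Their proof also uses [3], and their statement does not assert that the approximating diffeomorphisms preserve measure.

I know of no earlier proof of the full Theorem 1 that is simpler than the one in [5].

### What is new

We never create a nonlinear region that has to be repaired. A shear whose profile is a Cantor staircase preserves measure and is a *translation near almost every point*. A double commutator made from two such shears and a reflection is supported in the cube, and it exchanges the upper and lower halves of the cube up to a small error (Lemma 3). The error set is itself filled almost everywhere by cubes on which the map is a translation. We can therefore repeat the same step in all cubes at once, and the Borel–Cantelli lemma finishes the proof.

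This removes the Dacorogna–Moser theorem, the linearization, the rearrangement of cubes in ellipsoids, and two of the three inductions. Property (c) comes from smoothing a function of one variable. The deepest tool used is the Lebesgue density theorem.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 adds the following statement, which appears to be new. It does not cover the finer moduli of [6].

**Theorem 2.** *In Theorem 1 one can also require that $\Phi$ and $\Phi^{-1}$ be Hölder continuous with every exponent $\alpha<1$.*

The idea of producing a reflection by exchanging upper and lower cubes at every scale comes from [5]. Approximate permutations of cubes are a classical tool for measure preserving homeomorphisms [1]. Permuting cubes by sliding rows and columns is familiar from the block-slide maps on the torus [2]. Our commutator is modelled on the standard fact that two permutations whose supports share exactly one point have a 3-cycle as their commutator.

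## 2. Notation and three routine facts

The theorems are invariant under translation and scaling, so from now on $Q=[-1,1]^n$ and $U=(-1,1)^n$. We write $fg$ for the composition $f\circ g$.

A *cube* is a set $C=\lambda_C(U)$, where $\lambda_C(p)=m_C+r_Cp$ and $r_C>0$. Thus cubes are open, and $m_C$ is the centre of $C$. A *tiling* is a countable family of disjoint cubes in $U$ that covers almost all of $U$.

Let $\mathcal D$ be the group of measure preserving $C^\infty$-diffeomorphisms of $\mathbb R^n$ that are the identity outside $U$. Let $\mathcal H$ be the set of homeomorphisms of $\mathbb R^n$ that are $d$-limits of elements of $\mathcal D$. We use the following elementary observation.

$(*)$ If $f_j\to f$ and $g_j\to g$ uniformly and $f$ is uniformly continuous, then $f_jg_j\to fg$ uniformly.

**(H1)** *Every $f\in\mathcal H$ restricts to a homeomorphism of $Q$ satisfying* (a), (b) *and* (c).

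Indeed, $f$ is the identity outside $U$, so it maps $Q$ onto $Q$ and satisfies (a). Property (c) holds by definition. For (b), take $f_j\in\mathcal D$ converging to $f$ and pass to the limit in $\int_Q u\circ f_j=\int_Q u$, for every continuous function $u$ on $Q$.

**(H2)** *$\mathcal H$ is a group and is complete in the metric $d$.*

The group property follows from $(*)$. If $(f_j)$ is a Cauchy sequence in $\mathcal H$, then $f_j$ and $f_j^{-1}$ converge uniformly, and the two limits are mutually inverse by $(*)$. So $f_j$ converges in $d$ to a homeomorphism, which is again a limit of elements of $\mathcal D$.

**(H3)** *Let $h\in\mathcal H$ and let $\mathcal T$ be a family of disjoint cubes in $U$. Define $h^{\mathcal T}$ to be $\lambda_Ch\lambda_C^{-1}$ on each $C\in\mathcal T$ and the identity elsewhere. Then $h^{\mathcal T}\in\mathcal H$.*

For one cube, conjugate the diffeomorphisms that approximate $h$ by $\lambda_C$. For finitely many cubes, compose. If $\mathcal T=\{C_1,C_2,\dots\}$ is infinite, then $\operatorname{diam}C_i\to0$. The map built from $C_1,\dots,C_N$ differs from $h^{\mathcal T}$ by at most $\sup_{i>N}\operatorname{diam}C_i$, and the same holds for the inverses. Now apply (H2).

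## 3. Exchanging the two halves of a cube

**Lemma 3.** *For every $\delta\in(0,\frac12)$ there are a map $h\in\mathcal H$ and a tiling $\mathcal S$ such that*

1. *for each $B\in\mathcal S$, we have $r_B\le\frac12$ and $h$ is a translation on $B$;*
2. *the cubes $B\in\mathcal S$ with $h(m_B)\ne Rm_B$ have total measure at most $2n\delta|Q|$.*

*Proof.* Let $\kappa\colon\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,0]$, equal to $1$ on $[1,\infty)$, and constant near almost every point. The Cantor staircase is an example. Put
$$\varphi(t)=\kappa\Big(\frac t\delta\Big)\,\kappa\Big(\frac{1-t}\delta\Big).$$
Then $\varphi=1$ on $I=(\delta,1-\delta)$, the function $\varphi$ is constant near almost every point, and
$$0\le\varphi\le1,\qquad \varphi=0\ \text{ outside }(0,1).\tag{1}$$

Write points as $p=(z,x,y)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$, so that $R(z,x,y)=(z,x,-y)$. Let $w(z)=\prod_i\varphi(|z_i|)$, with $w=1$ if $n=2$. Define
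$$
\begin{aligned}
a(z,x,y)&=(z,\ x-w(z)\varphi(y),\ y),\\
b(z,x,y)&=(z,\ x,\ y-w(z)\varphi(x)),\\
\sigma(z,x,y)&=(z,\,-x,\ y).
\end{aligned}
$$
The shears $a$ and $b$ are inverted by changing the minus sign to a plus sign. They and their inverses are uniformly continuous, and they preserve measure by Fubini's theorem. Set
$$c=a\,b\,a^{-1}b^{-1},\qquad h=c\,\sigma c^{-1}\sigma .$$

*Step 1: $h\in\mathcal H$.* We first check that $c$ fixes every point $p=(z,x,y)\notin U$.

* If some $|z_i|\ge1$, then $w(z)=0$, so $a$ and $b$ fix $p$.
* If $|x|\ge1$, the $x$-coordinates of $p$ and $a^{-1}(p)$ lie in $[x,x+1]$, which is disjoint from $(0,1)$. So $b$ fixes both points, and $c(p)=aa^{-1}(p)=p$.
* If $|y|\ge1$, then in the same way $a$ fixes $p$ and $b^{-1}(p)$, and $c(p)=abb^{-1}(p)=p$.

Hence $h$ is also the identity outside $U$. This argument used only (1).

Choose $\varphi_j\in C_c^\infty((0,1))$ with $0\le\varphi_j\le1$ and $\varphi_j\to\varphi$ uniformly. The functions $\varphi_j(|t|)$ are smooth, so the formula for $h$ with $\varphi_j$ in place of $\varphi$ defines an element of $\mathcal D$. By $(*)$, these elements converge to $h$ in the metric $d$.

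*Step 2: $h$ exchanges the large cubes.* Let $J=I\cup(-I)$. The set $J^n$ is a union of $2^n$ disjoint cubes of side $1-2\delta$. We claim that $h$ translates each of them onto its image under $R$.

Fix $z\in J^{n-2}$, so that $w(z)=1$. In the $(x,y)$-plane consider the squares
$$\langle i,j\rangle=(I+i)\times(I+j),\qquad i,j\in\mathbb Z.$$
The shear $a$ translates $\langle i,0\rangle$ onto $\langle i-1,0\rangle$ and fixes the squares in all other rows. The shear $b$ translates $\langle 0,j\rangle$ onto $\langle 0,j-1\rangle$ and fixes the squares in all other columns. Since $I-1=-I$, the set $J^2$ consists of four of these squares, which we name by compass directions. We follow them through $c$:

| start | after $b^{-1}$ | after $a^{-1}$ | after $b$ | after $a$ |
|---|---|---|---|---|
| NE $=\langle0,0\rangle$ | $\langle0,1\rangle$ | $\langle0,1\rangle$ | $\langle0,0\rangle$ | NW |
| NW $=\langle-1,0\rangle$ | $\langle-1,0\rangle$ | $\langle0,0\rangle$ | $\langle0,-1\rangle$ | SE |
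| SE $=\langle0,-1\rangle$ | $\langle0,0\rangle$ | $\langle1,0\rangle$ | $\langle1,0\rangle$ | NE |
| SW $=\langle-1,-1\rangle$ | SW | SW | SW | SW |

So $c$ acts by translations as the cycle NE → NW → SE → NE. Since $\sigma$ exchanges east and west, $\sigma c^{-1}\sigma$ acts by translations as the cycle NW → SW → NE → NW. Applying the second cycle and then the first, we see that $h$ acts by translations as
$$\text{NE}\leftrightarrow\text{SE},\qquad \text{NW}\leftrightarrow\text{SW}.$$
These translations do not depend on $z\in J^{n-2}$, which proves the claim.

*Step 3: the tiling.* Each of $a^{\pm1}$ and $b^{\pm1}$ is a translation near almost every point. Among measure preserving homeomorphisms this property is stable under composition, because preimages of null sets are null. It is also stable under conjugation by $\sigma$. Hence $h-\mathrm{id}$ is locally constant on an open set $G\subset U$ of full measure.

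Cover almost all of the open set $G\setminus\overline{J^n}$ by disjoint open dyadic cubes of side at most $1$ contained in it. Cubes are connected, so $h$ is a translation on each of them. Let $\mathcal S$ consist of these cubes and the $2^n$ cubes of $J^n$. Then assertion 1 holds. Assertion 2 follows from Step 2, since
$$|U\setminus J^n|=\big(1-(1-2\delta)^n\big)|Q|\le2n\delta|Q|.\qquad\square$$

## 4. Proof of Theorem 1

For $k\ge0$, let $h_k$ and $\mathcal S_k$ be given by Lemma 3 with $\delta=\delta_k=(k+2)^{-2}$. Start with $\Phi_0=\mathrm{id}$ and $\mathcal T_0=\{U\}$. At step $k$, insert a copy of $h_k$ into every cube of $\mathcal T_k$:
$$
g_k=h_k^{\mathcal T_k},\qquad
\Phi_{k+1}=\Phi_k\,g_k,\qquad
\mathcal T_{k+1}=\{\lambda_C(B): C\in\mathcal T_k,\ B\in\mathcal S_k\}.
$$
By (H2) and (H3), $\Phi_k\in\mathcal H$. The map $g_k$ sends each $C\in\mathcal T_k$ onto itself and is a translation on each $\lambda_C(B)$. It follows by induction that

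> $\mathcal T_k$ is a tiling, each $C\in\mathcal T_k$ has $r_C\le2^{-k}$, and $\Phi_k$ is a translation on each $C\in\mathcal T_k$.

**Convergence and (a)–(c).** The map $g_k$ moves points only within cubes on which $\Phi_k$ is a translation. Therefore
$$\Phi_{k+1}-\Phi_k=g_k-\mathrm{id},\qquad \Phi_{k+1}^{-1}-\Phi_k^{-1}=(g_k^{-1}-\mathrm{id})\circ\Phi_k^{-1}.\tag{2}$$
Both differences are bounded by $2^{-k}\operatorname{diam}Q$. By (H2), the sequence $\Phi_k$ converges in $d$ to some $\Phi\in\mathcal H$. By (H1), $\Phi$ satisfies (a), (b) and (c).

**Property (d).** Define $\Psi_k$ almost everywhere in $Q$ by
$$\Psi_k(p)=\Phi_k(m_C)+R(p-m_C)\qquad\text{for }p\in C\in\mathcal T_k .$$
On $C$ we have $\Phi_k(p)=\Phi_k(m_C)+(p-m_C)$, so $|\Psi_k-\Phi_k|\le2^{-k}\operatorname{diam}Q$. Hence $\Psi_k\to\Phi$ almost everywhere.

Let $C\in\mathcal T_k$, and let $B\in\mathcal S_k$ satisfy $h_k(m_B)=Rm_B$. The cube $C'=\lambda_C(B)$ has centre $m'=m_C+r_Cm_B$, and
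$$\Psi_{k+1}(m')=\Phi_k(g_k(m'))=\Phi_k(m_C+r_CRm_B)=\Phi_k(m_C)+r_CRm_B=\Psi_k(m').$$
On $C'$ both $\Psi_{k+1}$ and $\Psi_k$ are affine with linear part $R$, so they agree on all of $C'$. Summing assertion 2 of Lemma 3 over $C\in\mathcal T_k$ gives
$$|\{\Psi_{k+1}\ne\Psi_k\}|\le\sum_{C\in\mathcal T_k}2n\delta_k|C|=2n\delta_k|Q|.$$

Since $\sum_k\delta_k<\infty$, the Borel–Cantelli lemma shows that for almost every $p$ the sequence $\Psi_k(p)$ is eventually constant, and hence eventually equal to $\Phi(p)$. So the countably many Borel sets
$$E_{k,C}=\{p\in C:\ \Phi(p)=\Phi_k(m_C)+R(p-m_C)\},\qquad k\ge0,\ C\in\mathcal T_k,$$
cover almost all of $Q$. By the Lebesgue density theorem, almost every point of $E_{k,C}$ is a density point of $E_{k,C}$. At each such point, $\Phi$ has approximate derivative $R$ by definition. This proves (d) and completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

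We run the same construction with a staircase $\kappa$ that is Hölder continuous with every exponent less than 1.

**The staircase.** Take the symmetric Cantor set in $[0,1]$ whose $j$-th stage consists of $2^j$ intervals of length $\ell_j=2^{-j}/(j+1)$. It has measure zero. Let $\kappa$ be its staircase, which increases by $2^{-j}$ on each interval of stage $j$. An interval of length $t\in(\ell_{j+1},\ell_j]$ meets at most two intervals of stage $j$. So for every $\beta\in(0,1)$, the increase of $\kappa$ on it is at most
$$2^{1-j}=4(j+2)\ell_{j+1}\le K_\beta\,\ell_{j+1}^{\beta}\le K_\beta\, t^\beta .$$

**One step.** Fix $\alpha\in(0,1)$ and put $\beta=\alpha^{1/8}$. Below, $K\ge1$ denotes constants that depend only on $n$ and $\alpha$.

The shears $a^{\pm1}$ and $b^{\pm1}$ move points by at most $1$, and they are $\beta$-Hölder on $[-9,9]^n$ with constant $K/\delta$. Each of $h$ and $h^{-1}$ is a composition of eight such shears and two copies of $\sigma$. Hence $h^{\pm1}-\mathrm{id}$ is $\alpha$-Hölder on $Q$ with constant $K\delta^{-8}$.

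**Summation.** By scaling, $v=g_k-\mathrm{id}$ is $\alpha$-Hölder on the closure of each $C\in\mathcal T_k$ with constant
$$L_k=K\,2^{-k(1-\alpha)}\delta_k^{-8}.$$
Moreover, $v$ vanishes outside the union of these open cubes, and in particular on their boundaries. If $p\in C$ and $q\notin C$, the segment from $p$ to $q$ meets $\partial C$, so $|v(p)|\le L_k|p-q|^\alpha$. It follows that $v$ is $\alpha$-Hölder on $\mathbb R^n$ with constant $2L_k$.

The same bound holds for $(g_k^{-1}-\mathrm{id})\circ\Phi_k^{-1}$. Indeed, this map equals $(h_k^{-1})^{\mathcal T}-\mathrm{id}$, where $\mathcal T$ is the family of translated cubes $\Phi_k(C)$, $C\in\mathcal T_k$. Finally,
$$\sum_kL_k=K\sum_k2^{-k(1-\alpha)}(k+2)^{16}<\infty .$$
Summing (2) over $k$ shows that $\Phi-\mathrm{id}$ and $\Phi^{-1}-\mathrm{id}$ are $\alpha$-Hölder. Thus $\Phi$ and $\Phi^{-1}$ are $\alpha$-Hölder on $Q$. The construction does not depend on $\alpha$, so Theorem 2 follows. $\square$
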